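# Exact threshold for soliton tunneling at arbitrary energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an undamped $\phi^4$ kink in a potential well bounded by a finite barrier. For forces with a single hump, we prove that all finite-energy kinks escape if and only if the static equation has no kink solution. The distance traveled then grows at least linearly in time. Neither the force nor the excitation of the kink is assumed small. For the force of González, Bellorín and Guerrero, we prove that their tunneling condition suffices for every initial state and that it is not necessary. We also find the least area that a barrier needs in order to pin a kink.

---

Escape from a metastable well is a basic process in physics and chemistry [1]. When the escaping object is a fluxon or a domain wall, it is usually replaced by a point particle [2]. Such a particle can rest forever at the bottom of any well.

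A soliton need not do so. Following a suggestion of Kälbermann [3], González, Bellorín and Guerrero [4] found that a $\phi^4$ kink released at rest can cross the barrier in front of it. Their criterion, for a two-parameter family of forces, comes from the linear stability of an auxiliary exact solution and is supported by simulations.

This leaves a question: *which barriers are unable to hold a soliton, however it is prepared?*

Later work gives a tunneling condition in terms of the potential energy of a rigidly translated profile [5]. Rigorous equations of motion are known for sine-Gordon kinks close to the exact profile, under small, slowly varying forces and for long finite times [6]. Pinned states have been classified for piecewise constant Josephson junctions [7].

The closest analogue of our answer concerns reaction-diffusion fronts, where blocking reduces to the existence of a steady state [8]. That reduction uses the parabolic comparison principle. A conservative wave equation has no such principle, and a strongly oscillating kink might stay trapped after every static state has disappeared.

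In this letter we prove that this does not happen. We use a weighted momentum of the kind developed for small perturbations of kinks by Kowalczyk, Martel and Muñoz [9]. The new ingredient is a weight that makes it increase along solutions of arbitrary size.

Consider

$$\phi_{tt}-\phi_{xx}+U'(\phi)=F(x),\qquad U(\phi)=\tfrac18(\phi^2-1)^2. \tag{1}$$

A point-like kink at $X$ feels the force $-2F(X)$. Put $f=1/(3\sqrt3)$. For $-f<s<0$, the equation $U'(\phi)=s$ has three roots,

$$-2/\sqrt3<\phi_-(s)<-1,\qquad 0<\phi_0(s)<1/\sqrt3<\phi_+(s)<1 .$$

The corresponding values $W_i(s)=U(\phi_i)-s\phi_i$ satisfy $W_-<W_+<W_0$.

We call a bounded force *admissible* if it has two properties:

- It is nondecreasing to the left of some point and nonincreasing to the right of it.
- It has limits $F_\pm\in(-f,0)$, and $F-F_\pm$ is integrable near $\pm\infty$.

The bound $|F_\pm|<f$ only ensures that both vacua exist. If such a force is positive on some interval, a point particle sees a well followed by a barrier.

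A *finite-energy kink* is a solution of (1) for which

$$\mathcal E(t)=\int\left[\phi_t^2+\phi_x^2+(\phi-v)^2\right]dx<\infty,\qquad v=\phi_\pm(F_\pm)\ \text{ for }\pm x>0 .$$

These solutions are global, by the usual energy estimate. We say that $F$ *pins* if one of them is static. Escape is measured by

$$\ell(t)=\text{length of }\{x>0:\ \phi(x,t)<\phi_0(F_+)\}.$$

The front of the field, meaning the last point where $\phi=\phi_0(F_+)$, lies at or beyond $x=\ell(t)$ whenever $\ell(t)>0$.

**Theorem.** *If an admissible force does not pin, there is $c>0$, depending only on $F$, such that every finite-energy kink satisfies*

$$\ell(t)\ge ct-C\qquad(t\ge0), \tag{2}$$

*where $C$ also depends on the initial data. Hence all finite-energy kinks escape if and only if $F$ does not pin.*

To prove this, we raise the force until it barely pins, estimate the shape of the resulting marginal kink, and build the weight from it.

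We begin with the static problem, using the method of Ref. [8]. A subsolution is a bounded, locally Lipschitz $u$ with $-u''+U'(u)\le F$ weakly. A supersolution obeys the opposite inequality. We use the standard fact that a solution exists between a subsolution and a supersolution lying above it. For static solutions, the stress $\Sigma=\frac12\Phi'^2-U(\Phi)+F\Phi$ obeys

$$d\Sigma=\Phi\,dF, \tag{3}$$

and a static kink has $\Sigma(\pm\infty)=-W_\pm(F_\pm)$.

**(I)** *The following hold for admissible forces.*

*(a) $F$ pins if it has a subsolution with $\limsup_{x\to-\infty}u<-1$ and $\liminf_{x\to\infty}u>1/\sqrt3$.*

*(b) If $F$ pins, so does every larger force.*

*(c) If $F+s$ pins for all small $s>0$, then $F$ pins.*

For (a), choose $s\in(F_-,0)$ with $\phi_-(s)>\limsup_{-\infty}u$. For the constant force $s$, the solution that leaves $\phi_-(s)$ upward increases without bound. Translate it far to the left, and continue it as a constant once it reaches a sufficiently large value. This is a supersolution above $u$. Near each infinity, a solution between the two stays in a range where $U''$ has a positive lower bound. It therefore approaches $\phi_\pm(F_\pm)$ in $H^1$. Part (b) follows from (a).

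For (c), the static kinks of $F+s$ are uniformly bounded by the maximum principle. A subsequence converges locally to a static solution $\Phi$ for $F$. By (3), its stress still tends to $-W_\pm$.

For the constant force $F_-$, the only bounded orbit with stress $-W_-$ is $\phi_-$. Hence $\Phi(-\infty)=\phi_-$. For the constant force $F_+$, the bounded orbits with stress $-W_+$ are $\phi_+$ and its homoclinic loop. Thus, for fixed $k\in(1/\sqrt3,\phi_+)$, there is a point beyond the hump where $\Phi>k$. Replace $\Phi$ by $\max(\Phi,k)$ from that point on and apply (a). This proves (I).

Suppose now that $F$ does not pin. By (I), neither does $F+\delta_1$ for some $\delta_1>0$. For small $\sigma>0$, choose a Lipschitz admissible $\hat F\le F$ that equals $F_\pm$ for large $\pm x$ and satisfies $\|F-\hat F\|_2\le\sigma$. Set

$$F^\sigma=\hat F-\sigma\chi,$$

where $\chi=0$ for $|x|\le L$, $\chi=1$ for $|x|\ge L+1$, and $\chi$ is linear in between.

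For large $L$, the admissible force $F^\sigma+\min|F_\pm|+\sigma/2$ equals $\sigma/2$ on a long interval, and it pins. To see this, take the solution for the constant force $\sigma/2$ that has its maximum, equal to $1$, at the center of the interval. It falls below $-2/\sqrt3$ within a distance independent of $L$. Take its maximum with $-2/\sqrt3$ on the left, and with a constant slightly above $1/\sqrt3$ on the right. Then (Ia) applies.

By (I), there is therefore a least $\delta$ for which $G=F^\sigma+\delta$ pins, and

$$\delta_1\le\delta<f,\qquad G\ge-h,\qquad h:=f-\delta .$$

Let $\Phi$ be a static kink for $G$, and let $\lambda$ be the bottom of the spectrum of $\hat L=-\partial_x^2+U''(\Phi)$. The essential spectrum is strictly positive.

If $\lambda\neq0$, there is a bounded $y$ with $\sup\hat Ly<0$. For $\lambda>0$, take $y=-\hat L^{-1}1$. For $\lambda<0$, take a large multiple of the positive ground state, minus $1$. Then $\Phi+\epsilon y$ is a subsolution for a smaller $\delta$, which is a contradiction. Hence $\lambda=0$, and there is an exponentially decaying $\psi>0$ with $\hat L\psi=0$.

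To describe this marginal kink, define

$$\Omega=-\psi'/\psi,\qquad j=-\Phi''-\Omega\Phi',\qquad E=\Phi-\Omega,\qquad D=\Phi'-\tfrac12(1-\Phi^2).$$

Direct differentiation gives

$$\Omega'=\Omega^2-U''(\Phi),\qquad (j\psi)'=G'\psi,\qquad (\Phi'/\psi)'=-j/\psi, \tag{4}$$

$$(\psi^2E')'=\psi^2(3\Phi'E-j),\qquad \big(U'(\Phi)+\Omega\Phi'\big)'=-\Omega j . \tag{5}$$

The product $j\psi$ vanishes at both infinities, and $G$ has a single hump. Therefore $j\ge0$. By (4), there is $x_1\le+\infty$ such that $\Phi'>0$ for $x<x_1$ and $\Phi'\le0$ for $x\ge x_1$. We call these regions the *ascent* and the *descent*. On the descent, $\Phi>1/\sqrt3$. Put

$$n=\tfrac18+2.7h,\qquad M_0=(n+4\Phi^2)^{1/2}.$$

**(II)** *Everywhere $E\ge0$ and $\Phi\le1$. On the descent,*

$$|\Phi'|\le0.54\,\Phi-0.31 . \tag{6}$$

*On the ascent, and in the limit $x\to-\infty$, we have $\Phi'<1$ and*

$$E<M_0+2\Phi,\qquad E\le0.772\,M_0+\min(\Phi,0). \tag{7}$$

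Once $\Phi$ has reached $1/\sqrt3$, the function $\psi$ is convex and decaying, so $\Omega>0$. On the descent, $\Omega''=2\Omega\Omega'-3\Phi\Phi'\ge2\Omega\Omega'$. Since $\Omega$ is bounded, this forces $\Omega'\le0$ there.

At $\pm\infty$ we have $\Omega\to\pm\sqrt{U''(\Phi)}$, so both limits of $E$ are positive. If $E$ were negative somewhere on the ascent, there would be a point with $E<0$ and $E'<0$. By (5), both signs would persist up to $x_1$. For $x_1=\infty$ this contradicts $E(\infty)>0$. For finite $x_1$ it contradicts $\Omega'(x_1)\le0$. So $E\ge0$ on the ascent.

At the last zero of $\Omega$ we now have $0\le\Phi<1/\sqrt3$, and hence $U'(\Phi)\le0$. By (5), $U'(\Phi)+\Omega\Phi'\le0$ from there on. Evaluating at $x_1$ gives $\Phi\le1$. On the descent it follows that $\Omega^2\le U''(\Phi)\le\Phi^2$, so $E\ge0$ there too.

On the descent, $\frac12\Phi'^2-U-f\Phi$ is nondecreasing and its limit is at most $-1/6$. Thus

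$$\Phi'^2\le\tfrac14(\Phi-1/\sqrt3)^3(\Phi+\sqrt3),$$

which gives (6) because $\Phi\le1$.

On the ascent, $\frac12\Phi'^2-U-h\Phi$ is nonincreasing. Write $\Phi(-\infty)=-1-y$. Then $0<y\le h$ and $U(-1-y)\ge y^2/2$, so

$$\Phi'^2\le2U(\Phi)+2h\Phi+2h+h^2<1. \tag{8}$$

For $\Phi=-s$ with $0\le s\le1+h$, the first inequality reads

$$D(D+1-s^2)\le2h(1-s)+h^2 .$$

The left side increases with $D$ for $D\ge m:=n/2$. At $D=m$, the left side minus the right side is concave in $s$. For $0<h<f$, its two endpoint values are

$$m^2+m-2h-h^2>0.004,\qquad (m-h)^2-mh^2\ge h(0.0875-mh)>0 .$$

Hence $D\le n/2$ wherever $\Phi\le0$.

The function $N=\Omega^2-\Phi^2$ equals $D$ at $-\infty$ and obeys $N'=2\Omega(N-D)-2E\Phi'$. Where $\Phi\le0$ we have $\Omega\le0$, so $N\le n/2$ there. It follows that $|\Omega|\le M_0/\sqrt2$ and $|\Omega|+|\Phi|<M_0$. This proves (7) for $\Phi\le0$.

For $0\le\Phi\le1/\sqrt3$, Eq. (8) gives $\Phi'\le0.87$. Then (4) gives $d\Omega/d\Phi\ge(1-3\Phi^2)/1.74$. Integrating from $\Phi=0$ and using the Cauchy–Schwarz inequality,

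$$E\le\sqrt{n/2}+0.617\,\Phi\le0.772\,M_0 .$$

For larger $\Phi$ we simply have $E<\Phi<M_0/2$. This proves (II).

We can now construct the weight.

**(III)** *There is a bounded $w>0$, with $\rho=w'>0$, such that*

$$-w''+3\Phi w'+5\Phi'w=5\psi . \tag{9}$$

*The function $\zeta=\rho'/\rho-\Phi$ satisfies*

$$\zeta^2\le M^2:=n+4\Phi^2+\tfrac{15}2\Phi' . \tag{10}$$

Note that $M^2>0$ by (6). Let $K=\exp(-3\int_0^x\Phi)$. Since $\Phi'$ decays exponentially, each solution of the homogeneous equation is, at each infinity, either bounded or comparable to $1/K$.

Let $w_1$ be the homogeneous solution that tends to $1$ at $-\infty$. From $(Kw_1')'=5K\Phi'w_1$, it increases on the ascent. Its logarithmic derivative obeys $p_1'=3\Phi p_1+5\Phi'-p_1^2$.

On the ascent $p_1>2\Phi$, since a first contact would give $(p_1-2\Phi)'=2\Phi^2+3\Phi'>0$. On the descent $p_1>1$, since $p_1=1$ implies $p_1'>0$ by (6). Thus $w_1$ is positive, and it is unbounded at $+\infty$. With $w_2=w_1\int_x^\infty(Kw_1^2)^{-1}$, the function

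$$w=5w_2\int_{-\infty}^xKw_1\psi+5w_1\int_x^\infty Kw_2\psi$$

is a bounded positive solution of (9).

Put $g=\psi-w\Phi'$. Then

$$5g=3\Phi\rho-\rho',\qquad (K\rho)'=-5Kg,\qquad (g/\psi)'=(wj-\Phi'\rho)/\psi . \tag{11}$$

Because $w$ is bounded, $K\rho$ vanishes at both infinities. On the descent $g>0$, and so $\rho>0$.

Suppose that $\rho<0$ on a maximal interval of the ascent. There $g/\psi$ increases, so $(K\rho)'$ can change sign only from plus to minus. This is impossible for a negative function that vanishes at both ends. Hence $\rho\ge0$. By (11),

$$\rho''-(3\Phi-\Omega)\rho'-(8\Phi'+3\Phi\Omega)\rho=-5wj\le0 .$$

The strong maximum principle gives $\rho>0$ unless $j\equiv0$. In the latter case $G$ is constant, which contradicts (3) and $W_-<W_+$.

With $p=\rho/w$, we have

$$\zeta=2\Phi+\frac{5\Phi'}p-\frac{5\psi}\rho,\qquad \zeta'=7\Phi'+(2\Phi-\zeta)(2\Phi-E+\zeta)-\frac{5j}p . \tag{12}$$

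At a point where $\zeta=\pm M$, this gives

$$(\zeta\mp M)'=-n-\frac{\Phi'}2-E(2\Phi\mp M)-\frac{5j}p\mp\frac{\Phi\Phi'+15E\Phi'-15j}{4M}. \tag{13}$$

Consider first $\zeta=-M$. On the ascent, (13) is negative because $M>2|\Phi|$ and

$$M+2\Phi\ge\frac{M^2-4\Phi^2}{2M}>\frac{15\Phi'}{4M}.$$

On the descent it is at most $-n+|\Phi'|/2<0$. So if $\zeta\le-M$ at one point, this persists to the right. Near $+\infty$, Eq. (12) then gives $\zeta'\le-k\zeta^2$ with some $k>0$, and $\zeta$ blows up at finite $x$. Hence $\zeta>-M$ everywhere.

Consider next $\zeta=M$ on the ascent. By (12),

$$p(M-2\Phi)<5\Phi'<\tfrac23(M^2-4\Phi^2).$$

Thus $p<4M/3$, and the two terms of (13) containing $j$ have a nonpositive sum. Since $(y-1)/[y(y+1)]\le3-2\sqrt2$ for $y\ge1$,

$$M-\frac{15\Phi'}{4M}=M_0+\frac{(M-M_0)^2}{2M}\le M_0+0.644\,\frac{\Phi'}{M_0}.$$

The remaining terms of (13) are therefore at most

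$$\big[E(M_0-2\Phi)-n\big]+\frac{\Phi'}{M_0}\Big[0.644E-\tfrac14\min(\Phi,0)-\tfrac12M_0\Big].$$

Both brackets are negative by (7). So $\zeta\ge M$ at a point of the ascent would persist to the left. Near $-\infty$, Eqs. (7) and (12) would give $\zeta'\le-k\zeta^2$, and again a blow-up. Hence $\zeta<M$ on the ascent.

On the descent, suppose that $p>1$ and $5\psi/\rho<1/2$ at some point. As long as $p\ge1$ and $5\psi/\rho\le1/2$, Eqs. (6) and (12) give $\rho'/\rho>1$. Then $\psi/\rho$ decreases, and $p'=p(\rho'/\rho-p)$ keeps $p$ above $1$. This would make $w$ unbounded.

Therefore $p\le1$ or $5\psi/\rho\ge1/2$ at each point of the descent, and

$$\zeta\le2\Phi-\min\big(\tfrac12,\,5|\Phi'|\big).$$

By (6), the square of the right side is at most $4\Phi^2-\frac{15}2|\Phi'|<M^2$. This proves (III).

We now turn to the dynamics. Let $\phi$ be any finite-energy kink for the original force $F$. Put $\eta=\phi-\Phi$ and $r=F-F^\sigma$, so that

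$$\eta_{tt}-\eta_{xx}+U'(\phi)-U'(\Phi)=r-\delta .$$

The weighted momentum is

$$P=-\int\phi_t\,\mathcal M\,dx,\qquad \mathcal M=\psi+w\eta_x+\tfrac25\rho\eta=w\phi_x+g+\tfrac25\rho\eta . \tag{14}$$

The exact Taylor remainders of $U$ and $U'$ about $\Phi$ are

$$R=\tfrac14(3\Phi^2-1)\eta^2+\tfrac12\Phi\eta^3+\tfrac18\eta^4,\qquad S=\tfrac32\Phi\eta^2+\tfrac12\eta^3 .$$

We integrate by parts, using $\hat L\psi=0$ and $R_x=[U'(\phi)-U'(\Phi)]\eta_x+\Phi'S$. The result, which extends to finite-energy solutions by the usual regularization, is

$$\begin{aligned}\frac{dP}{dt}={}&\int\Big\{\tfrac1{10}\rho\phi_t^2+\tfrac9{10}\rho\eta_x^2+\tfrac25\rho'\eta\eta_x-\rho R+\tfrac25\rho\eta\,[U'(\phi)-U'(\Phi)]+gS\Big\}dx\\&+\big[wR\big]_{-\infty}^{\infty}+\int(\delta-r)\mathcal M\,dx .\end{aligned}$$

By (11), $\int gS=\frac15\int\rho(3\Phi S+S_x)$ and $\int\mathcal M=[w\phi]_{-\infty}^\infty-\frac15\int\rho(2\Phi+3\eta)$. Adding $\frac15\int(\rho\Phi\eta^2)_x=0$, we obtain

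$$\frac{dP}{dt}=\int\rho\Big[\tfrac1{10}\phi_t^2+Q-\tfrac\delta5(2\Phi+3\eta)\Big]dx+\big[w(R+\delta\phi)\big]_{-\infty}^{\infty}-\int r\mathcal M\,dx, \tag{15}$$

where

$$Q=\tfrac9{10}\eta_x^2+\tfrac3{10}\eta^2\eta_x+\tfrac{7\Phi+2\zeta}5\eta\eta_x+\tfrac3{40}\eta^4+\tfrac25\Phi\eta^3+\tfrac{1+19\Phi^2+10\Phi'+4\Phi\zeta}{20}\eta^2 .$$

Completing squares gives the central identity:

$$\begin{aligned}Q={}&\frac9{10}\Big(\eta_x+\frac{\eta^2}6+\frac{7\Phi+2\zeta}9\eta\Big)^2+\frac{\eta^2}{20}\Big(\eta+\frac{5\Phi-2\zeta}3\Big)^2\\&+\frac{\eta^2}{15}\Big(\frac34+4\Phi^2+\frac{15}2\Phi'-\zeta^2\Big).\end{aligned} \tag{16}$$

By (10) and $h=f-\delta$, for $\eta$ of any size,

$$Q\ge\tfrac1{15}\big(\tfrac34-n\big)\eta^2\ge0.09\,(2\delta+0.078)\,\eta^2 .$$

Write $w_+=w(\infty)$, so that $\int\rho\le w_+$. Minimizing over $\eta$ and using $\Phi\le1$, the first integral in (15) is at least

$$-\delta w_+\Big(\frac25+\frac{\delta}{2\delta+0.078}\Big).$$

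Since $dW_\pm/ds=-\phi_\pm$, the limits of $R+\delta\phi$ are $\int_0^\delta\phi_\pm(F^\sigma_\pm+s)\,ds+O(\sigma)$. The integral at $-\infty$ is negative and so contributes positively to (15). At $+\infty$, the identity

$$(\phi_+-1/\sqrt3)^2(\phi_++2/\sqrt3)=2(s+f)$$

gives $\phi_+(s)\ge1/\sqrt3+0.96\sqrt{s+f}$. Up to $O(\sigma w_+)$, the boundary term is therefore at least $\delta w_+(1/\sqrt3+0.64\sqrt\delta)$.

With $u=\sqrt\delta$, we have $\delta/(2\delta+0.078)<0.16+0.64u$. Indeed,

$$(0.16+0.64u)(2u^2+0.078)-u^2=1.28u(u-0.3)^2+\big(0.088u^2-0.06528u+0.01248\big),$$

and the last quadratic has negative discriminant. The two contributions thus add up to at least $\delta w_+(1/\sqrt3-0.56)>\delta w_+/60$.

By (II) and (III), $|\rho'|+|g|\le C\rho$, and hence $\rho\le Cw_+$, with absolute constants. Consequently

$$\|\mathcal M\|_2\le Cw_+(1+\mathcal E)^{1/2},\qquad |P|\le Cw_+(1+\mathcal E).$$

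On any fixed time interval, $\int r\mathcal M=O(\sigma w_+)$. For the part $F-\hat F$ of $r$, this follows from the Cauchy–Schwarz inequality. For the part $\sigma\chi$, integrate $\chi w\phi_x$ by parts and use the boundedness of $\phi$. We have shown that

$$\frac1{w_+}\frac{dP}{dt}\ge\frac{\delta_1}{60}-O(\sigma).$$

Integrating in time and then letting $\sigma\to0$,

$$\delta_1t\le C\,[1+\mathcal E(0)+\mathcal E(t)]. \tag{17}$$

Finally we use the conserved energy

$$H=\int\Big[\tfrac12\phi_t^2+\tfrac12\phi_x^2+U(\phi)-F\phi-W_\pm(F_\pm)\Big]dx,$$

where the sign is that of $x$. For some $k>0$, the function $U(\phi)-F_\pm\phi-W_\pm$ is at least $k(\phi-v)^2$, except on the set measured by $\ell$. On that set it is at least $k(\phi-v)^2-C$. Also, $|\int(F-F_\pm)\phi|\le C(1+\mathcal E^{1/2})$.

Hence $\mathcal E\le C_1\ell+C_2$, with $C_1$ depending only on $F$. Together with (17), this gives (2). If $F$ pins, its static kink has constant $\ell$ and does not escape. The theorem is proved. ∎

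Let us apply the theorem to the force of Ref. [4]. For $1<A^2<4/3$ and $0<B<1/2$, set

$$F_1=\tfrac12A(A^2-4B^2)(T^3-3\tau^2T),\qquad T=\tanh Bx,\qquad \tau^2=\frac{1-4B^2}{3(A^2-4B^2)} .$$

This function has a local minimum $-F_m$ at the point $x^*$ where $T=\tau$. The force is $F=F_1$ for $x<x^*$ and $F=-F_m$ beyond. As noted in Ref. [4], $\Phi_1=A\tanh Bx$ is an exact static solution for $F_1$.

**(IV)** *Every finite-energy kink escapes if*

$$2B^2(3A^2-1)\ge1 . \tag{18}$$

*The same holds in a neighborhood of each point of the curve $2B^2(3A^2-1)=1$.*

Condition (18) implies $\tau^2\le1/5$. Hence $F_m<|F_-|<f$, and $F$ is admissible. Suppose it has a static kink $\Phi$, and now write $\eta=\Phi-\Phi_1$.

Let $\alpha$ be the positive root of $\alpha^2+\alpha B/A=3/2$. Then $\alpha>1$, and (18) is equivalent to $\Gamma_0:=\alpha AB-\frac12\ge0$. Here $\Gamma_0$ is the lowest eigenvalue found in Ref. [4]. The quantity $Y=\eta'+\alpha\Phi_1\eta+\eta^2/(2\alpha)$ obeys the exact equation

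$$Y'-\Big(\alpha\Phi_1+\frac\eta\alpha\Big)Y=\Gamma_0\eta+\tfrac12(1-\alpha^{-2})\eta^3+F_1-F . \tag{19}$$

The integrating factor vanishes at $-\infty$. So $Y$ has the sign of the right side as long as that side keeps one sign. Near $-\infty$, $\eta$ is a decaying solution of $\eta''=q\eta$ with $q>0$, and it has a strict sign or vanishes identically.

If $\eta>0$ near $-\infty$, its first zero would have $\eta'=Y>0$, which is impossible. But $\eta(\infty)=\phi_+-A<0$, so this case is excluded. If $\eta<0$ near $-\infty$, the same argument rules out a zero up to $x^*$. Hence on $(-\infty,x^*]$ either $\Phi<\Phi_1$ or $\Phi\equiv\Phi_1$.

Let $x_2$ be the last point where $\Phi=-\phi_+$, with $\phi_+=\phi_+(-F_m)$. Integrating (3) from $x_2$ gives

$$\tfrac12\Phi'(x_2)^2+\int_{x_2}^\infty F'(\Phi+\phi_+)\,dx=-2F_m\phi_+ . \tag{20}$$

The integrand can be negative only for $|x|<x^*$, where $|\Phi_1|\le A\tau<1/\sqrt3<\phi_+$. By parity, the integral is at least

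$$-\int_{-x^*}^{x^*}|F'|(\Phi_1+\phi_+)\,dx=-2F_m\phi_+ .$$

This bound is strict if $\Phi<\Phi_1$. If $\Phi\equiv\Phi_1$ up to $x^*$, then either $\Phi'(x_2)>0$ or the integral in (20) vanishes. Each case contradicts (20), so $F$ does not pin.

By (Ic), a slightly raised force does not pin either. By (Ib), neither do the forces with nearby $A$ and $B$. The theorem now gives (IV).

The criterion can also be stated in terms of the size of the barrier. Let $F=-F_0+b(x)$ be admissible, with $b\ge0$ integrable, and evaluate $\phi_i$ and $W_i$ at $-F_0$.

**(V)** *Every finite-energy kink escapes if*

$$\int b\,dx<a_*:=\sqrt{2(W_0-W_-)}-\sqrt{2(W_0-W_+)} . \tag{21}$$

*For each $F_0\in(0,f)$, the constant $a_*$ is the best possible.*

Suppose that $\Phi$ is a static kink. The maximum principle gives $\Phi\ge\phi_-$. Let $x_2\le\infty$ be the first point where $\Phi=\phi_+$. For $x<x_2$, put

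$$q=\big[\Phi'^2+2\big(W_0-U(\Phi)-F_0\Phi\big)\big]^{1/2}\ge|\Phi'| .$$

Then $qq'=-b\Phi'$, so $q'\ge-b$. Integration gives $\int_{-\infty}^{x_2}b\ge a_*-\Phi'(x_2)$. Beyond $x_2$ we have $\Phi''\ge-b$ until $\Phi'$ vanishes, so $\int_{x_2}^\infty b\ge\Phi'(x_2)$. Pinning therefore requires $\int b\ge a_*$.

Conversely, take a narrow rectangular $b$ of fixed area larger than $a_*$. Let the orbit leaving $\phi_-$ enter the rectangle at $\phi_0$. It exits near $\phi_0$, with a slope smaller than that of the orbit rising to $\phi_+$. Joining the two orbits gives a subsolution, so this force pins. This proves (V).

For weak forces, the threshold reduces to a condition on the slope of the rigid-profile potential used in Ref. [5]. Let $F=\epsilon\tilde F$ be admissible for small $\epsilon>0$, and put

$$I(X)=\int\tilde F(x)\,\mathrm{sech}^2\frac{x-X}2\,dx .$$

**(VI)** *If $I<0$ everywhere, all finite-energy kinks escape for small $\epsilon$. If $I>0$ somewhere, $F$ pins for small $\epsilon$.*

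Suppose $I(X)>0$, and linearize about $\Phi_0=\tanh\frac{x-X}2$. The equation $\hat Ly=\tilde F-I(X)/4$ has a bounded solution, because its right side is orthogonal to $\Phi_0'$. Since $y(-\infty)<0$, the function $\Phi_0+\epsilon y$ satisfies (Ia).

Suppose instead that $I<0$ everywhere, so that $\sup I<0$, and that static kinks exist along a sequence $\epsilon\to0$. Let $X$ be the first zero of $\Phi$. By (3), $\Sigma=O(\epsilon)$, so the only limits of translates of $\Phi$ are vacua, kinks and antikinks. Thus $\Phi(X+x)\to\tanh(x/2)$ locally, and $\Phi\le-1/2$ to the left of $X-2$.

With $Z=\exp(-\int_X^x\Phi)$ and $D$ as before, we have $(ZD)'=-FZ$. Fix a large $L$. For $x\ge X+L$, it follows that $ZD\ge k\epsilon>0$ for as long as $\Phi\ge1/2$. But $D>0$ prevents $\Phi$ from returning to $1/2$. Hence $Z\to0$ and $D$ is unbounded, a contradiction. This proves (VI).

Reference [4] states that tunneling requires the distance $d$ from the bottom of the well to the top of the barrier to be less than $2.17$. This restriction fails within the same family of forces.

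Take $A^2=1+a$ and $4B^2=1-2a$. These values violate (18) and give $\tau^2=2/9$. As $a\to0$, the force divided by $3a/2$ tends uniformly to $T^3-\frac23T$, held constant for $T>\tau$, with $T=\tanh(x/2)$. By (Ib) and (VI), it is enough to show that $I<0$ for this shape.

For $X\ge0$, this follows from $\tilde F(x)<0$ and $\tilde F(x)+\tilde F(-x)\le0$ for $x>0$. For $X<0$, put $\kappa=\tanh(|X|/2)$. Then

$$\frac{I}{2(1-\kappa^2)}=-\sum_{i\ \mathrm{odd}}\frac{2(i+1)(i-2)}{3(i+2)(i+4)}\,\kappa^i-\int_\tau^1\frac{(T-\tau)^2(T+2\tau)}{(1+\kappa T)^2}\,dT .$$

The series term is at most $\frac4{45}\kappa-\frac8{105}\kappa^3-\frac4{21}\kappa^5$. This polynomial is negative for $\kappa\ge0.72$, and its maximum for $\kappa\ge0$, near $\kappa=0.456$, is below $0.03$. For $\kappa\le0.72$, the integral is at least

$$\frac{(1-\tau)^3(1+3\tau)}{4\,(1.72)^2}>0.03 .$$

Hence $I<0$, and every kink escapes for small $a$, although $d\to2\,\mathrm{artanh}\sqrt{2/3}\approx2.29$.

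Other shapes allow any value of $d$. Let $F=F_m$ on an interval of length $d$ and $F=-F_0$ outside it. Apart from the borderline case of equality, (VI) shows that in the weak limit all kinks escape exactly when

$$F_0>\tfrac12F_m\big(e^{d/2}-1\big). \tag{22}$$

For flat barriers, the required bias thus grows exponentially with the width. The approximate rule proposed for the forces of Ref. [4] is quadratic in the width.

We should note the limits of these results. When $F$ pins, particular initial states may still escape by inertia, and the theorem does not classify them. The single hump is used to obtain $j\ge0$, so disordered arrays are not covered. The identity (16) is specific to the quartic potential, so the sine-Gordon case remains open.

In conclusion, a single-hump force can hold a $\phi^4$ kink forever only if it can hold one at rest. Internal oscillations and radiation, however large, cannot keep the kink in the well once the static state is gone.

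---

[1] P. Hänggi, P. Talkner and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[2] D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978); Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[3] G. Kälbermann, *Soliton tunneling*, arXiv:hep-th/9704208.

[4] J. A. González, A. Bellorín and L. E. Guerrero, *Soliton tunneling with sub-barrier kinetic energies*, arXiv:patt-sol/9905003.

[5] J. A. González, A. Bellorín, L. E. Guerrero, S. Jiménez and J. F. Marín, *Highly-enhanced propagation of long-range kinks in heterogeneous media*, arXiv:2401.06700.

[6] T. Mashkin, arXiv:1705.05713 and arXiv:1712.08473.

[7] G. Derks, A. Doelman, C. J. K. Knight and H. Susanto, *Pinned fluxons in a Josephson junction with a finite-length inhomogeneity*, arXiv:1102.3417.

[8] T. J. Lewis and J. P. Keener, SIAM J. Appl. Math. **61**, 293 (2000).

[9] M. Kowalczyk, Y. Martel and C. Muñoz, arXiv:1506.07420; M. Kowalczyk, Y. Martel, C. Muñoz and H. Van Den Bosch, arXiv:2008.01276.
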